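\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\HS}{\mathrm{HS}}
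\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the global and local CLTs for linear spectral statistics of sample covariance matrices when the dimension is much larger than the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q=\Sigma^{1/2}XX^*\Sigma^{1/2}$, where $X$ is a $p\times n$ matrix with i.i.d.\ entries, $\Sigma$ is diagonal, and $p\asymp n^\alpha$ with $\alpha>1$. Ding and Wang established central limit theorems (CLTs) for the linear spectral statistics (LSS) of $Q$ on the global scale and on all mesoscopic scales. We give a short, self-contained proof of both theorems. We reveal the rows of $X$ one at a time and move the spectral parameter along a deterministic path on which the Marchenko--Pastur Stieltjes transform stays constant. Along this path the optimal local law follows from one Gr\"onwall inequality, and the log-determinant is a martingale up to an explicit drift. The martingale CLT then gives the Gaussian limit, its mean and its covariance together. The argument needs no stability analysis, fluctuation averaging or cumulant expansion, and it treats the bulk, the edges and the global scale in the same way.
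\end{abstract}

\section{Introduction}

Many tests on a population covariance matrix $\Sigma$ are based on linear spectral statistics, that is, on sums $\sum_j f(\lambda_j)$ over the eigenvalues of a sample covariance matrix. Their critical values come from a CLT. When the dimension $p$ and the sample size $n$ satisfy
\begin{equation}\label{eq:ratio}
p\asymp n^\alpha \quad\text{for a constant } 1<\alpha<\infty,
\end{equation}
Ding and Wang \cite{DW} obtained two such theorems for $Q=\Sigma^{1/2}XX^*\Sigma^{1/2}$. In the global one, $f$ varies on the scale of the whole spectrum. In the local one, $f$ lives on a window that shrinks almost to the eigenvalue spacing. The local limit does not involve the fourth cumulant of the data, so the resulting tests can be run without knowing it.

The purpose of this paper is to prove these two theorems, in their full generality, by an elementary martingale argument.

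\subsection{Related results on LSS and on characteristics}

For $p\asymp n$, the global CLT for analytic test functions is due to Bai and Silverstein \cite{BS04}. Global CLTs for $p/n\to\infty$ were proved in \cite{CP,QLY}, and Yin \cite{Yin} treats analytic test functions with no restriction on $p/n$. These results do not reach mesoscopic scales. There, Li, Schnelli and Xu \cite{LSX} treated $p\asymp n$, taking the local law of \cite{KY} as an input.

The proof in \cite{DW} has two layers. The first is an anisotropic local law under \eqref{eq:ratio}. It is obtained by adapting \cite{BEKYY,KY}, through linearization, a stability analysis, a continuity argument, fluctuation averaging and a high-moment expansion. The second layer is a cumulant expansion of all joint moments of resolvent traces, followed by another expansion for the mean. We know of no other proof of the local theorem under \eqref{eq:ratio}.

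Our proof builds on the following earlier ideas. Adding rank-one terms one at a time, and solving the limiting equation by characteristics, goes back to Marchenko and Pastur \cite{MP}. Rank-one updates with a moving \emph{real} spectral parameter form the barrier method of \cite{BSS}, which was applied to extreme sample eigenvalues in \cite{SV,CT}. Closest to our method are Huang and Landon \cite{HL} and Adhikari and Huang \cite{AH}. They derived local laws and mesoscopic CLTs for Dyson Brownian motion by following the Stieltjes transform along complex characteristics, with a stopping time and Gr\"onwall's inequality. Our argument is a discrete-time version of theirs. Von Soosten and Warzel \cite{vSW} used characteristics to prove a weak bulk law for non-Gaussian Wigner matrices with a regular entry density. For sample covariance matrices with $p\asymp n$, Ma and Misiakiewicz \cite{MM} recently combined characteristics with an Ornstein--Uhlenbeck flow and a comparison step; their averaged law still comes from fluctuation averaging, as in \cite{FMPW}. Finally, the use of the martingale CLT, and the logarithmic form of the mean and covariance, come from \cite{BS04}.

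\subsection{An overview of our contributions}

We use the rows of $X$ themselves as the increments of the flow. No Gaussian component is added, so none has to be removed. Each step is one application of the Sherman--Morrison formula, and all errors are measured by the single quantity
\[
\theta(z)=n\,\im z\,\im m(z),
\]
where $m$ is the limiting Stieltjes transform. This is roughly the number of eigenvalues seen from $z$. The random part of the proof needs only that $\theta(z)$ is large, and never looks at the shape of the limiting density.

The local law is proved here, not quoted. Apart from the existence of $m$, we import three textbook facts: a moment bound for quadratic forms, Burkholder's inequality and the martingale CLT. No lemma of \cite{DW} is used. We also prove that the limits defining the mean and covariance exist, which is assumed in \cite{DW}.

Section \ref{sec:model} describes the model and Section \ref{sec:main} states the theorems. Section \ref{sec:prelim} constructs the path and states the local law. Section \ref{sec:logdet} expands the log-determinant, and Section \ref{sec:proof} proves the theorems. Appendix \ref{app:law} proves the local law, and Appendix \ref{app:det} proves the properties of the limiting law.

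\medskip
\noindent{\bf Conventions and notations.} All quantities may depend on $n$, which is taken large, except for constants such as $c,C>0$. For an $n\times n$ matrix $A$ we write $\avg A=n^{-1}\Tr A$, and $\|A\|$, $\|A\|_{\HS}$ for its operator and Hilbert--Schmidt norms. The $L^q$ norm of a random variable is $\|\cdot\|_q$. Logarithms are principal. An event holds with high probability if, for every $D>0$, it fails with probability at most $n^{-D}$ for large $n$. We write $\xi\prec\zeta$ or $\xi=\rO_\prec(\zeta)$ if, for every $\delta>0$, $|\xi|\le n^\delta\zeta$ with high probability, uniformly in all parameters. Such bounds may be multiplied, and summed over polynomially many indices. For deterministic $\zeta>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:toL1}
\xi\prec\zeta,\quad \|\xi\|_2\le n^C\zeta\qquad\Longrightarrow\qquad \E|\xi|\le n^\delta\zeta\quad\text{for every }\delta>0\text{ and large }n.
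\end{equation}

\section{The model and the asymptotic law}\label{sec:model}

The assumptions are those of \cite{DW}.

\begin{assum}\label{assum}
The dimensions satisfy \eqref{eq:ratio}. The entries $x_{ij}$ of the $p\times n$ matrix $X$ are real and i.i.d., with
\[
\E x_{ij}=0,\qquad \E x_{ij}^2=(pn)^{-1/2},\qquad \E|(pn)^{1/4}x_{ij}|^q\le C_q\quad\text{for all }q\in\mathbb N.
\]
Moreover, $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_p)$ with $\tau\le\sigma_k\le\tau^{-1}$ for a constant $\tau\in(0,1)$.
\end{assum}

Put $\phi=p/n$, $s_k=\phi^{-1/2}\sigma_k$, $\fm_j=p^{-1}\sum_k\sigma_k^j$ and $\kappa_4=pn\,\E x_{ij}^4-3$. Let $\bx_k\in\R^n$ be $\phi^{1/4}$ times the $k$-th row of $X$, so that its entries have variance $1/n$. The $n$ largest eigenvalues $\lambda_1,\dots,\lambda_n$ of $Q$ are the eigenvalues of
\[
\cQ=X^*\Sigma X=\sum_{k=1}^p s_k\bx_k\bx_k^\top .
\]
It is classical \cite{MP,SB} that, for any positive weights $s_k$ and any $z\in\C_+$, the equation
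\begin{equation}\label{eq:mp}
z=F(m),\qquad F(m):=-\frac1m+\frac1n\sum_{k=1}^p\frac{s_k}{1+s_km},
\end{equation}
has exactly one solution $m=m(z)\in\C_+$, and that $m(z)=\int(x-z)^{-1}\varrho(\dd x)$ for a probability measure $\varrho$. We set $m(\bar z)=\overline{m(z)}$. For $z,w\in\C\setminus\R$ define
\[
a_k(z)=\frac{s_k}{1+s_km(z)},\qquad T(z,w)=\frac{m(z)m(w)}n\sum_{k=1}^pa_k(z)a_k(w).
\]
Subtracting \eqref{eq:mp} at $w$ from \eqref{eq:mp} at $z$ gives
\begin{equation}\label{eq:T}
z-w=\frac{m(z)-m(w)}{m(z)m(w)}\,\bigl(1-T(z,w)\bigr).
\end{equation}
Letting $w\to z$, taking $w=\bar z$, and applying Cauchy--Schwarz, we obtain in turn
\begin{equation}\label{eq:T2}
1-T(z,z)=\frac{m^2}{m'},\qquad 1-T(z,\bar z)=\frac{|m|^2\im z}{\im m}>0,\qquad |T(z,w)|^2\le T(z,\bar z)T(w,\bar w)<1 .
\end{equation}

Let $\mathbf R=\{E\in\R:|E-\fm_1\phi^{1/2}|\le\tau^{-1}\}$. The next lemma collects all that we need to know about $\varrho$.

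\begin{lem}\label{lem:det}
Suppose Assumption \ref{assum} holds and $n$ is large.
\begin{enumerate}
\item[(1).] For $z,w\in\C_+$ we have $|m(z)|\le2/\tau$ and $|m(z)-m(w)|\le C|z-w|^{1/2}$.
\item[(2).] $\supp\varrho=[\gamma_-,\gamma_+]$, where $\gamma_\pm=\fm_1\phi^{1/2}\pm2\fm_2^{1/2}+\rO(\phi^{-1/2})$ are critical values of $F$.
\item[(3).] Let $\kappa\equiv\kappa(E)=\min\{|E-\gamma_-|,|E-\gamma_+|\}$. For $E\in\mathbf R$ and $0<y\le C$,
\[
\im m(E+\ii y)\asymp\begin{cases}\sqrt{\kappa+y},&E\in[\gamma_-,\gamma_+],\\ y/\sqrt{\kappa+y},&E\notin[\gamma_-,\gamma_+].\end{cases}
\]
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix \ref{app:det}.
\end{proof}

\section{Main results}\label{sec:main}

Fix real functions $g_1,\dots,g_J\in\mathcal C_c^2(\R)$. For $E\in\mathbf R$ and $\eta_0>0$ put
\begin{equation}\label{eq:test}
f_i(x)=g_i\Bigl(\frac{x-E}{\eta_0}\Bigr),\qquad Z(f)=\sum_{j=1}^nf(\lambda_j)-n\int f\,\dd\varrho .
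\end{equation}
For two sequences of random vectors, $\xi_n\simeq\zeta_n$ means that both are tight and that $\E h(\xi_n)-\E h(\zeta_n)\to0$ for every bounded continuous $h$.

\subsection{The global CLT}

The kernels of \cite{DW} are $b=b_1+b_2$, $\widehat\alpha$ and $\widehat\beta$, where
\begin{gather*}
b_1=\frac{m''}{2m'}-\frac{m'}m,\qquad b_2=\kappa_4\Bigl(\frac{m^2m''}{2(m')^2}-m\Bigr),\\
\widehat\alpha(z,w)=\frac{\kappa_4}n\,\partial_z\partial_w\sum_{k=1}^p\frac1{(1+s_km(z))(1+s_km(w))},\qquad
\widehat\beta(z,w)=\frac{2m'(z)m'(w)}{(m(z)-m(w))^2}-\frac2{(z-w)^2}.
\end{gather*}
The singularity of $\widehat\beta$ at $z=w$ is removable. For $\eta>0$ let
\begin{align*}
\sM_\eta(f)&=\frac1{2\pi\ii}\sum_{\fa=\pm1}\fa\int f(x)\,b(x+\fa\ii\eta)\,\dd x,\\
\sV_\eta(f_1,f_2)&=-\frac1{4\pi^2}\sum_{\fa,\fb=\pm1}\fa\fb\iint f_1(x_1)f_2(x_2)\,(\widehat\alpha+\widehat\beta)(x_1+\fa\ii\eta,x_2+\fb\ii\eta)\,\dd x_1\dd x_2 .
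\end{align*}
Let $\sM$ and $\sV$ be the limits as $\eta\downarrow0$. They exist by Lemma \ref{lem:limits}.

\begin{thm}[Global CLT]\label{thm:global}
Suppose Assumption \ref{assum} holds, $E\in\mathbf R$ and $\eta_0\asymp1$. Then $(Z(f_i))_{i\le J}\simeq(\mathscr G_i)_{i\le J}$, where $(\mathscr G_i)$ is Gaussian with
\[
\E\mathscr G_i=\sM(f_i),\qquad\operatorname{Cov}(\mathscr G_i,\mathscr G_j)=\sV(f_i,f_j).
\]
\end{thm}

\subsection{The local CLT}

Define $\sM^{\mathrm l}$ and $\sV^{\mathrm l}$ like $\sM$ and $\sV$, but without the terms $b_2$ and $\widehat\alpha$ that contain $\kappa_4$.

\begin{thm}[Local CLT]\label{thm:local}
Suppose Assumption \ref{assum} holds, $E\in\mathbf R$, $\eta_0\to0$, and
\begin{equation}\label{eq:scale}
\eta_0\sqrt{\kappa+\eta_0}\ge n^{-1+\tau_2}
\end{equation}
for a constant $\tau_2>0$. Then $(Z(f_i))_{i\le J}\simeq(\mathscr G_i)_{i\le J}$, where $(\mathscr G_i)$ is Gaussian with
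\[
\E\mathscr G_i=\sM^{\mathrm l}(f_i),\qquad\operatorname{Cov}(\mathscr G_i,\mathscr G_j)=\sV^{\mathrm l}(f_i,f_j).
\]
\end{thm}

\begin{rem}
These are Theorems 3.2 and 3.7 of \cite{DW}, except that we ask only for $\eta_0\to0$ instead of $\eta_0\le n^{-\tau_1}$. In \cite{DW} the mean and covariance are written with the boundary values of the kernels. Those must be read as distributions, with the limit taken after integration as above: $b_1$ has poles at $\gamma_\pm$, and the covariance kernel is not integrable on the diagonal. They are also used in this way in \cite{DW}, for instance to obtain the mean $g_i(0)/4$ at an edge.
\end{rem}

\subsection{Proof strategy}

Write \eqref{eq:mp} as $z=-1/m+n^{-1}\sum_ka_k$. The partial sums of the right-hand side form a path $z_0,\dots,z_p=z$. Let $H_k$ be the sum of the first $k$ terms of $\cQ$. The resolvent $(H_k-z_k)^{-1}$ equals $mI$ at $k=0$ and $(\cQ-z)^{-1}$ at $k=p$. At each step, the shift of $z_k$ cancels the leading conditional mean of the rank-one update. Thus the resolvent stays close to $mI$, which is the local law.

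The increments of $\log\det(H_k-z_k)$ are then centered quadratic forms plus a small drift. Both the drift and the conditional covariances are Riemann sums for $\int\dd t/(1-t)$, apart from a simpler term containing $\kappa_4$. Finally, $Z(f)$ is close to the integral of $f'$ against the imaginary part of the log-determinant along one horizontal line, so it is close to a martingale plus a constant.

\section{Preliminaries, local law and tools}\label{sec:prelim}

In this section, in Section \ref{sec:logdet} and in Appendix \ref{app:law}, the weights $s_k>0$ are arbitrary, $0\le p\le n^C$, and all estimates are uniform in the weights and in $p$. In particular, they apply to every partial sum of $\cQ$.

Let $\mathcal F_k=\sigma(\bx_1,\dots,\bx_k)$ and $\E_k=\E[\,\cdot\mid\mathcal F_k]$. For an $\mathcal F_{k-1}$-measurable matrix $A$ put
\[
[A]_k=\bx_k^\top A\bx_k-\avg A,\qquad\text{so that}\quad\E_{k-1}[A]_k=0 .
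\]

\begin{lem}\label{lem:qf}
For $\mathcal F_{k-1}$-measurable complex symmetric matrices $A,\widetilde A$ and $q\ge2$,
\[
\E_{k-1}\bigl|[A]_k\bigr|^q\le C_q\Bigl(\frac{\|A\|_{\HS}}n\Bigr)^q,\qquad
\E_{k-1}\bigl([A]_k[\widetilde A]_k\bigr)=\frac2n\avg{A\widetilde A}+\frac{\kappa_4}{n^2}\sum_{\mu=1}^nA_{\mu\mu}\widetilde A_{\mu\mu}.
\]
\end{lem}
\begin{proof}
The bound is \cite[Lemma B.26]{BSbook}. The identity follows by expanding the product.
\end{proof}

\begin{lem}\label{lem:mart}
Let $(Y_k)$ be martingale differences for $(\mathcal F_k)$.
\begin{enumerate}
\item[(1).] If $\|Y_k\|_q\le C_qc_k$ for all $q$, with deterministic $c_k$, then $\sum_kY_k\prec(\sum_kc_k^2)^{1/2}$.
\item[(2).] If the $Y_k$ are real, $\sum_k\E Y_k^4\to0$, and $\sum_k\E_{k-1}Y_k^2\to\sigma^2\in[0,\infty)$ in $L^1$, then $\sum_kY_k$ converges in law to $\mathcal N(0,\sigma^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
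Part (1) follows from Burkholder's inequality \cite[Theorem 2.10]{HH} together with those of Minkowski and Markov. Part (2) is the martingale CLT \cite[Corollary 3.1]{HH}.
\end{proof}

We now construct the path. Fix $\epsilon\in(0,1)$ and let
\[
\mathbf S=\{z\in\C\setminus\R:\theta(z)\ge n^\epsilon\},\qquad \theta(x+\ii y)=n\,y\im m(x+\ii y)=n\int\frac{y^2\,\varrho(\dd t)}{(t-x)^2+y^2}.
\]
For $z\in\mathbf S\cap\C_+$ write $m=m(z)$, $v=\im m$, $a_k=a_k(z)$, and define
\[
z_k=-\frac1m+\frac1n\sum_{j\le k}a_j,\qquad y_k=\im z_k,\qquad\theta_k=nvy_k,\qquad d_k=v^2|a_k|^2 .
\]
Since $a_k=1/(s_k^{-1}+m)$, we have $\im a_k=-v|a_k|^2$ and $v|a_k|\le1$. Therefore
\[
\theta_{k-1}-\theta_k=d_k\le1,\qquad n\ge\frac{nv^2}{|m|^2}=\theta_0\ge\dots\ge\theta_p=\theta(z)\ge n^\epsilon .
\]
In particular $\theta_{k-1}\le2\theta_k$, and comparison with $\int t^{-r}\dd t$ gives
\begin{equation}\label{eq:sums}
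\sum_{j\le k}\frac{d_j}{\theta_j}\le2\log n,\qquad\sum_{j\le k}\frac{d_j}{\theta_j^r}\le C_r\theta_k^{1-r}\quad(r>1).
\end{equation}
With $H_k=\sum_{j\le k}s_j\bx_j\bx_j^\top$, set
\[
G_k=(H_k-z_k)^{-1},\qquad R_k=(H_{k-1}-z_k)^{-1},\qquad D_k=\frac{\avg{G_k}-m}v,\qquad u_k=\bx_k^\top R_k\bx_k-m .
\]
Thus $G_0=mI$ and $G_p=(\cQ-z)^{-1}$. Both $R_k$ and the event
\[
\cE_k=\Bigl\{|D_j|\le\theta_j^{-1/2}\text{ and }\max_\mu|(G_j)_{\mu\mu}-m|\le v\text{ for all }0\le j<k\Bigr\}
\]
are $\mathcal F_{k-1}$-measurable. The events $\cE_k$ decrease, and $\cE_1$ always holds. For $z\in\mathbf S$ in the lower half-plane, $a_k,z_k,G_k,R_k$ are the complex conjugates of their values at $\bar z$, while $v,y_k,\theta_k,d_k,\cE_k$ are those of $\bar z$.

\begin{lem}\label{lem:apriori}
Let $z\in\mathbf S\cap\C_+$ and abbreviate $R=R_k$, $G=G_{k-1}$, $a=a_k$. On $\cE_k$, for every $\mu$,
\begin{equation}\label{eq:apriori}
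\Bigl\|\frac anR\Bigr\|\le\frac1{\theta_k},\qquad\|G\be_\mu\|^2\le\frac{2v}{y_k},\qquad\|R\be_\mu\|^2\le\frac{8v}{y_k},\qquad|R_{\mu\mu}-G_{\mu\mu}|\le\frac{4v}{\theta_k}.
\end{equation}
Consequently, on $\cE_k$,
\begin{equation}\label{eq:u}
\frac{\|R\|_{\HS}}n\le\frac{Cv}{\sqrt{\theta_k}},\qquad u_k=[R]_k+vD_{k-1}+\rO\Bigl(\frac v{\theta_k}\Bigr)\prec\frac v{\sqrt{\theta_k}},\qquad au_k\prec\sqrt{\frac{d_k}{\theta_k}} .
\end{equation}
\end{lem}
\begin{proof}
The first bound follows from $|a|\le1/v$ and $\|R\|\le1/y_k$. The second is Ward's identity $\|G\be_\mu\|^2=\im G_{\mu\mu}/y_{k-1}$. The other two follow from the resolvent identity
\begin{equation}\label{eq:RG}
R-G=\frac anRG
\end{equation}
and Cauchy--Schwarz. Then \eqref{eq:u} follows from Lemma \ref{lem:qf}.
\end{proof}

\begin{thm}[Local law]\label{thm:law}
Uniformly in $z\in\mathbf S$, $0\le k\le p$ and $1\le\mu\le n$, the event $\cE_{p+1}$ holds with high probability, and
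\[
\avg{G_k}-m\prec\frac v{\theta_k}=\frac1{ny_k},\qquad(G_k)_{\mu\mu}-m\prec\frac v{\sqrt{\theta_k}} .
\]
\end{thm}
\begin{proof}
See Appendix \ref{app:law}.
\end{proof}

Given a second point $w\in\mathbf S$, we denote its path by $w_k$ and mark its other quantities with a tilde. Put $T_k=n^{-1}m\widetilde m\sum_{j\le k}a_j\widetilde a_j$. Then $T_0=0$, $T_p=T(z,w)$, and $|T_k|<1$ by Cauchy--Schwarz and \eqref{eq:T2}.

\begin{cor}\label{cor:law}
\begin{enumerate}
\item[(1).] Uniformly in all $z\in\C_+$, we have $\im z\,\im\Tr(\cQ-z)^{-1}-\theta(z)\prec1$.
\item[(2).] Uniformly in $z,w\in\mathbf S$ and $0\le k\le p$,
\[
\avg{G_k\widetilde G_k}=\frac{m\widetilde m}{1-T_k}+\rO_\prec\Bigl(\frac1{ny_k\widetilde y_k}\Bigr).
\]
\end{enumerate}
\end{cor}
\begin{proof}
(1). For $z\in\mathbf S$ this is Theorem \ref{thm:law} with $k=p$. Both terms are nonnegative and nondecreasing in $\im z$, and $\theta$ tends continuously to $n$. If $z\notin\mathbf S$, we increase $\im z$ until $\theta=n^\epsilon$, and find that both terms at $z$ are $\rO_\prec(n^\epsilon)$. Since $\epsilon$ is arbitrary, the claim follows.

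(2). We may assume $z\in\C_+$. Let $m_k$ be the solution of \eqref{eq:mp} for the weights $s_1,\dots,s_k$. By uniqueness, $m_k(z_k)=m$ and $m_k(w_k)=\widetilde m$. Put $h(\zeta)=\avg{(H_k-\zeta)^{-1}}-m_k(\zeta)$. The resolvent identity, and \eqref{eq:T} for $m_k$, give
\[
\avg{G_k\widetilde G_k}-\frac{m\widetilde m}{1-T_k}=\frac{h(z_k)-h(w_k)}{z_k-w_k},
\]
where the quotient means $h'(z_k)$ if $z_k=w_k$. If $|z_k-w_k|>y_k/4$, then $|z_k-w_k|\ge(y_k+\widetilde y_k)/9$, and Theorem \ref{thm:law} gives the claim.

Otherwise $\widetilde y_k\asymp y_k$. On the circle $|\zeta-z_k|=y_k/2$, Harnack's inequality gives $\im m_k(\zeta)\ge v/3$, so that $n\im\zeta\,\im m_k(\zeta)\ge\theta_k/6\ge n^{\epsilon/2}$. Theorem \ref{thm:law}, applied to $H_k$ with $\epsilon/2$, yields $h(\zeta)\prec1/(ny_k)$. This holds simultaneously on the whole circle, because $h$ is $Cy_k^{-2}$-Lipschitz there and it suffices to check $n$ equally spaced points. Cauchy's formula now bounds the quotient by $\rO_\prec(1/(ny_k^2))$.
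\end{proof}

\section{Martingale approximation of the log-determinant}\label{sec:logdet}

For $z\in\C_+$ define the centered log-determinant
\begin{equation}\label{eq:Lambda}
\Lambda(z)=\Tr\log(\cQ-z)+n\log m-\sum_{k=1}^p\bigl(\log(1+s_km)-a_km\bigr).
\end{equation}
The $m$-derivative of the $k$-th summand is $a_k^2m$. By the first identity in \eqref{eq:T2},
\begin{equation}\label{eq:Lambda'}
\Lambda'(z)=-\Tr(\cQ-z)^{-1}+\frac{nm'}m\bigl(1-T(z,z)\bigr)=nm-\Tr(\cQ-z)^{-1}.
\end{equation}
Its mean and covariance will be
\[
B(z)=\frac12\log\bigl(1-T(z,z)\bigr)-\frac{\kappa_4}2T(z,z),\qquad K(z,w)=-2\log\bigl(1-T(z,w)\bigr)+\kappa_4T(z,w).
\]
Differentiating, with \eqref{eq:T}, \eqref{eq:T2} and $a_km=1-(1+s_km)^{-1}$, we find
\begin{equation}\label{eq:kernels}
-B'=b_1+b_2,\qquad\partial_z\partial_wK=\widehat\beta+\widehat\alpha,
\end{equation}
where the logarithms produce $b_1$ and $\widehat\beta$.

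For $z\in\mathbf S$ consider the martingale differences $\omega_k(z)=\mathbf 1_{\cE_k}a_k[R_k]_k$. They satisfy $\omega_k(\bar z)=\overline{\omega_k(z)}$ and, by Lemma \ref{lem:qf} and \eqref{eq:u},
\begin{equation}\label{eq:omega}
\E_{k-1}|\omega_k(z)|^q\le C_q(d_k/\theta_k)^{q/2}.
\end{equation}

\begin{prop}\label{prop:logdet}
Uniformly in $z\in\mathbf S\cap\C_+$ and $w\in\mathbf S$,
\begin{align}
\sum_{k=1}^p\E_{k-1}\bigl(\omega_k(z)\omega_k(w)\bigr)&=K(z,w)+\rO_\prec(n^{-\epsilon/2}),\label{eq:cov}\\
\Lambda(z)&=\sum_{k=1}^p\omega_k(z)+B(z)+\rO_\prec(n^{-\epsilon/2}).\label{eq:expansion}
\end{align}
Moreover, $B(z)$, $K(z,w)$ and the left-hand side of \eqref{eq:cov} are deterministically $\rO(\log n)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:law} we may work on $\cE_{p+1}\cap\widetilde\cE_{p+1}$ when proving \eqref{eq:cov} and \eqref{eq:expansion}.

\medskip
\noindent{\bf The covariance.} Put $e_k=(d_k\widetilde d_k/\theta_k\widetilde\theta_k)^{1/2}$. Then $e_k\le n^{-\epsilon}$, and $\sum_ke_k\le2\log n$ by \eqref{eq:sums}. Since $|a_km|^2/n=d_k/\theta_0$, Cauchy--Schwarz gives
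\begin{equation}\label{eq:Tlower}
|1-T_k|\ge1-\sqrt{\Bigl(1-\frac{\theta_k}{\theta_0}\Bigr)\Bigl(1-\frac{\widetilde\theta_k}{\widetilde\theta_0}\Bigr)}\ge\sqrt{\frac{\theta_k\widetilde\theta_k}{\theta_0\widetilde\theta_0}}\ge\frac1n .
\end{equation}
Together with \eqref{eq:omega}, this proves the last assertion of the proposition. It also shows that
\[
t_k:=\frac{T_k-T_{k-1}}{1-T_{k-1}}\qquad\text{satisfies}\qquad|t_k|\le e_k .
\]
By \eqref{eq:apriori} and \eqref{eq:RG}, $\avg{R_k\widetilde R_k}-\avg{G_{k-1}\widetilde G_{k-1}}=\rO\bigl(n^{-\epsilon}(v\widetilde v/y_k\widetilde y_k)^{1/2}\bigr)$. Hence Corollary \ref{cor:law}(2) gives
\[
\frac{a_k\widetilde a_k}n\avg{R_k\widetilde R_k}=t_k+\rO_\prec(n^{-\epsilon}e_k)=-\log(1-t_k)+\rO_\prec(n^{-\epsilon}e_k).
\]
Now $1-t_k=(1-T_k)/(1-T_{k-1})$ is a ratio of two numbers in the right half-plane, so the logarithms telescope:
\begin{equation}\label{eq:riemann}
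\sum_{k=1}^p\frac{a_k\widetilde a_k}n\avg{R_k\widetilde R_k}=-\log\bigl(1-T(z,w)\bigr)+\rO_\prec(n^{-\epsilon}).
\end{equation}
Next, Theorem \ref{thm:law}, \eqref{eq:apriori} and $v\le|m|$ give $(R_k)_{\mu\mu}=m(1+\rO_\prec(n^{-\epsilon/2}))$. Since $n^{-1}\sum_k|a_k\widetilde a_km\widetilde m|\le1$,
\[
\sum_{k=1}^p\frac{a_k\widetilde a_k}{n^2}\sum_\mu(R_k)_{\mu\mu}(\widetilde R_k)_{\mu\mu}=T(z,w)+\rO_\prec(n^{-\epsilon/2}).
\]
The last two displays and Lemma \ref{lem:qf} prove \eqref{eq:cov}.

\medskip
\noindent{\bf The expansion.} Let $r=\bx_k^\top R_k\bx_k$. By the Sherman--Morrison formula, the $t$-derivative of $\Tr\log(H_{k-1}+t\bx_k\bx_k^\top-z_k)$ is $r/(1+tr)$. Integrating over $[0,s_k]$ gives
\[
\Tr\log(H_k-z_k)-\Tr\log(H_{k-1}-z_k)=\log(1+s_kr)=\log(1+s_km)+\log(1+a_ku_k).
\]
The branches agree because $1+s_kr$ and $1+s_km$ have arguments in $[0,\pi)$. Likewise, since $H_{k-1}-z_{k-1}$ and $H_{k-1}-z_k$ have their eigenvalues in the lower half-plane,
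\[
\Tr\log(H_{k-1}-z_k)-\Tr\log(H_{k-1}-z_{k-1})=-\Tr\log(1+a_kR_k/n).
\]
Summing over $k$ and using $\Tr\log(-z_0I)=-n\log m$, we obtain the exact identity
\begin{equation}\label{eq:exact}
\Lambda(z)=\sum_{k=1}^p\Bigl(\log(1+a_ku_k)-\Tr\log(1+a_kR_k/n)+a_km\Bigr).
\end{equation}
We expand both logarithms to second order. We have $a_ku_k=\omega_k+a_k(\avg{R_k}-m)$, where $\avg{R_k}-m\prec v/\theta_k$ by Theorem \ref{thm:law} and \eqref{eq:apriori}. With Lemma \ref{lem:apriori} this gives
\begin{align*}
\log(1+a_ku_k)&=\omega_k+a_k(\avg{R_k}-m)-\tfrac12\omega_k^2+\rO_\prec(d_k\theta_k^{-3/2}),\\
\Tr\log(1+a_kR_k/n)&=a_k\avg{R_k}-\frac{a_k^2}{2n}\avg{R_k^2}+\rO(d_k\theta_k^{-2}).
\end{align*}
The terms $a_k\avg{R_k}$ and $a_km$ cancel in \eqref{eq:exact}. By \eqref{eq:sums},
\[
\Lambda(z)=\sum_k\omega_k-\frac12\sum_k\omega_k^2+\frac12\sum_k\frac{a_k^2}n\avg{R_k^2}+\rO_\prec(n^{-\epsilon/2}).
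\]
Lemma \ref{lem:mart}(1) and \eqref{eq:omega} give $\sum_k(\omega_k^2-\E_{k-1}\omega_k^2)\prec(\sum_kd_k^2/\theta_k^2)^{1/2}\le Cn^{-\epsilon/2}$. By \eqref{eq:cov} and \eqref{eq:riemann} with $w=z$, the second and third terms therefore add up to
\[
-\tfrac12K(z,z)-\tfrac12\log\bigl(1-T(z,z)\bigr)=B(z),
\]
with an error $\rO_\prec(n^{-\epsilon/2})$. This proves \eqref{eq:expansion}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

From now on Assumption \ref{assum} is in force. Every test function is of the form $f=g((\cdot-E)/\eta_0)$ with a fixed real $g\in\mathcal C_c^2(\R)$, $E\in\mathbf R$ and $\eta_0\le C$. Thus, for a constant $L\ge1$,
\begin{equation}\label{eq:norms}
\supp f\subset[E-L\eta_0,E+L\eta_0],\qquad\int|f'|\le C,\qquad\int|f''|\le C/\eta_0 .
\end{equation}

\subsection{The mean and the covariance}

By \eqref{eq:kernels} and integration by parts,
\begin{equation}\label{eq:MV}
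\begin{aligned}
\sM_\eta(f)&=\frac1\pi\int f'(x)\im B(x+\ii\eta)\,\dd x,\\
\sV_\eta(f_1,f_2)&=-\frac1{4\pi^2}\sum_{\fa,\fb=\pm1}\fa\fb\iint f_1'(x_1)f_2'(x_2)K(x_1+\fa\ii\eta,x_2+\fb\ii\eta)\,\dd x_1\dd x_2 .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:limits}
\begin{enumerate}
\item[(1).] The limits $\sM(f)$ and $\sV(f_1,f_2)$ exist and are $\rO(1)$, and $\sV(f,f)\ge0$. For $\eta\le\eta_0$ they differ from $\sM_\eta(f)$ and $\sV_\eta(f_1,f_2)$ by $\rO(\sqrt{\eta/\eta_0})$. The same holds with $\kappa_4$ replaced by $0$.
\item[(2).] $\sM(f)-\sM^{\mathrm l}(f)$ and $\sV(f_1,f_2)-\sV^{\mathrm l}(f_1,f_2)$ are $\rO(\sqrt{\eta_0})$.
\item[(3).] If $\supp f\cap[\gamma_-,\gamma_+]=\emptyset$, then $\sM(f)=\sV(f,f)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). Let $h$ be holomorphic in $\C_+$ with $|\im h|\le C$, and put $I(t)=\int f'(x)h(x+\ii t)\dd x$. Since $\int f'=0$, we may subtract a constant and assume $h(E+\ii\eta_0)=0$. The gradient estimate for bounded harmonic functions gives $|h'(x+\ii t)|\le C/t$. Hence $|h(x+\ii t)|\le C(1+\log(\eta_0/t))$ for $x\in\supp f$ and $t\le\eta_0$, and
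\[
|I(\eta_0)|\le C,\qquad|I'(t)|=\Bigl|\int f''(x)h(x+\ii t)\,\dd x\Bigr|\le\frac C{\eta_0}\Bigl(1+\log\frac{\eta_0}t\Bigr).
\]
So $I(0+)$ exists, is $\rO(1)$, and differs from $I(t)$ by $\rO(\sqrt{t/\eta_0})$. The same is true in the lower half-plane. As $|T|<1$, the imaginary parts of $B$ and $K$ are bounded by $\pi+|\kappa_4|$. We apply the above to $B$, and to $K$ in each variable in turn, uniformly in the other. This proves existence and the bounds.

For positivity, write $K=(2+\kappa_4)T+2\sum_{j\ge2}T^j/j$ and recall that $\kappa_4\ge-2$. Each $T^j$ is a finite sum of products $h(z)h(w)$ with $h(\bar z)=\overline{h(z)}$. Such a product contributes $(\pi^{-1}\int f'(x)\im h(x+\ii\eta)\dd x)^2\ge0$ to $\sV_\eta(f,f)$.

(2). By Lemma \ref{lem:det}(1) we have $|s_km|\le1/2$, and $n^{-1}\sum_ks_k^2=\fm_2\le\tau^{-2}$. Therefore
\begin{equation}\label{eq:Lip}
|T(z,w)-T(z',w)|\le C|m(z)-m(z')|\qquad\text{for all }z,z',w\in\C\setminus\R .
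\end{equation}
By the H\"older bound in Lemma \ref{lem:det}(1), $T(z,z)$ and $T(z,w)$ vary by $\rO(\sqrt{\eta_0})$ as $z$ runs over $\supp f+\ii\eta$ or $\supp f-\ii\eta$. Since $\int f'=0$, the terms of \eqref{eq:MV} that contain $\kappa_4$ are $\rO(\sqrt{\eta_0})$.

(3). Fix $n$. The function $m$ is holomorphic near $\supp f$, and on $\supp f$ it is real with $m\ne0$ and $m'>0$. By \eqref{eq:T2}, $T(z,\bar z)\to1-m(x)^2/m'(x)<1$ as $z\to x\in\supp f$. So $|T(z,w)|$ stays away from $1$ for $z$ near $\supp f$, uniformly in $w$. By \eqref{eq:Lip}, $B(z)-B(\bar z)$ and $K(z,w)-K(\bar z,w)$ tend to $0$ uniformly as $z$ approaches $\supp f$. Hence both expressions in \eqref{eq:MV} tend to $0$.
\end{proof}

\subsection{The CLT for windows that see many eigenvalues}

\begin{prop}\label{prop:clt}
If $\theta(E+\ii\eta_0)\ge n^{4\epsilon}$ for a constant $\epsilon>0$, then $Z(f)\simeq\mathcal N(\sM(f),\sV(f,f))$.
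\end{prop}
\begin{proof}
Put $\eta=n^{-\epsilon}\eta_0$, and let $z=x+\ii\eta$ with $x\in\supp f$. Since $(t-x)^2+\eta^2\le C((t-E)^2+\eta_0^2)$ for all real $t$, we have $\theta(z)\ge cn^{-2\epsilon}\theta(E+\ii\eta_0)\ge n^\epsilon$. So $z\in\mathbf S$.

As $\theta(z)\ge1$ and $|m|\le2/\tau$, both $\eta$ and $\im m$ lie between $c/n$ and $C$. Also $\eta\le|\lambda_j-z|\le|z|+\Tr\cQ$. Thus \eqref{eq:Lambda} gives the crude bound $\|\Lambda(z)\|_2\le n^C$. Moreover $\E|\sum_k\omega_k(z)|^2\le C\log n$ by \eqref{eq:omega} and \eqref{eq:sums}. By \eqref{eq:toL1}, the errors in Proposition \ref{prop:logdet} are therefore $\rO(n^{-\epsilon/4})$ in $L^1$, and
\begin{equation}\label{eq:L1}
\E|\Lambda(z)|\le C\log n .
\end{equation}

\medskip
\noindent{\bf Reduction to one horizontal line.} Let
\[
\Phi(t)=\frac1\pi\int f'(x)\im\Lambda(x+\ii t)\,\dd x=-\frac1\pi\int f(x)\im\Lambda'(x+\ii t)\,\dd x .
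\]
By \eqref{eq:Lambda'} and Stieltjes inversion, $\Phi(0+)=Z(f)$. Differentiating and integrating by parts,
\[
\Phi'(t)=-\frac1\pi\int f''(x)\re\Lambda(x+\ii t)\,\dd x,\qquad\Phi''(t)=\frac1\pi\int f''(x)\im\Lambda'(x+\ii t)\,\dd x .
\]
Since $t|\im\Lambda'(x+\ii t)|\le n$, we have $t\Phi'(t)\to0$ as $t\downarrow0$. Taylor's formula then gives the following version of the Helffer--Sj\"ostrand formula:
\[
Z(f)=\Phi(\eta)-\eta\Phi'(\eta)+\int_0^\eta t\,\Phi''(t)\,\dd t .
\]
By Corollary \ref{cor:law}(1) and \eqref{eq:toL1}, $t\,\E|\im\Lambda'(x+\ii t)|\le n^{\epsilon/2}$ for all $x$ and $t>0$. Together with \eqref{eq:norms} and \eqref{eq:L1}, this yields
\[
\E|Z(f)-\Phi(\eta)|\le Cn^{\epsilon/2}\eta/\eta_0=Cn^{-\epsilon/2}.
\]

\medskip
\noindent{\bf The martingale CLT.} Define the real martingale differences
\[
Y_k=\frac1\pi\int f'(x)\im\omega_k(x+\ii\eta)\,\dd x=\frac1{2\pi\ii}\sum_{\fa=\pm1}\fa\int f'(x)\,\omega_k(x+\fa\ii\eta)\,\dd x .
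\]
We integrate \eqref{eq:expansion}, \eqref{eq:cov} and the conjugate of \eqref{eq:cov} against $f'$. By \eqref{eq:MV} and Lemma \ref{lem:limits}(1),
\[
Z(f)=\sum_kY_k+\sM(f)+\mathrm o(1),\qquad\sum_k\E_{k-1}Y_k^2=\sV(f,f)+\mathrm o(1),
\]
with errors that tend to $0$ in $L^1$. By Jensen's inequality, \eqref{eq:omega} and \eqref{eq:sums},
\[
\sum_k\E Y_k^4\le C\sup_{x\in\supp f}\sum_k\E|\omega_k(x+\ii\eta)|^4\le Cn^{-\epsilon}.
\]
Every subsequence has a further subsequence along which the bounded numbers $\sM(f)$ and $\sV(f,f)$ converge. Along it, Lemma \ref{lem:mart}(2) shows that $Z(f)$ and $\mathcal N(\sM(f),\sV(f,f))$ have the same limit in law. This proves the proposition.
\end{proof}

\subsection{Proof of Theorems \ref{thm:global} and \ref{thm:local}}

Condition \eqref{eq:scale} also holds when $\eta_0\asymp1$. By Lemma \ref{lem:limits}(2), it is thus enough to prove the conclusion of Theorem \ref{thm:global} for all $\eta_0\le C$ that satisfy \eqref{eq:scale}. Passing to subsequences, we may assume that all $\sM(f_i)$ and $\sV(f_i,f_j)$ converge. By linearity and the Cram\'er--Wold device, it suffices to treat a single function $f$. We may also assume that one of the following two cases holds for all $n$. Put $\epsilon=\tau_2/5$.

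Suppose first that $\operatorname{dist}(E,[\gamma_-,\gamma_+])\le2L\eta_0$. Then Lemma \ref{lem:det}(3) gives
\[
\theta(E+\ii\eta_0)\asymp n\eta_0\sqrt{\kappa+\eta_0}\ge n^{\tau_2},
\]
and Proposition \ref{prop:clt} applies.

Suppose next that $E\notin[\gamma_-,\gamma_+]$ and $\kappa>2L\eta_0$. Then $\supp f\subset[E-\kappa/2,E+\kappa/2]$, and $\sM(f)=\sV(f,f)=0$ by Lemma \ref{lem:limits}(3). Fix a smooth $\psi\ge0$, compactly supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$, and let $f_0=\psi((\cdot-E)/\kappa)$. We have $\kappa\le C$ and, by Lemma \ref{lem:det}(3),
\[
\theta(E+\ii\kappa)\asymp n\kappa^{3/2}\ge cn\eta_0\sqrt{\kappa+\eta_0}\ge cn^{\tau_2}.
\]
So Proposition \ref{prop:clt} applies to $f_0$ at scale $\kappa$. With Lemma \ref{lem:limits}(3), it shows that $Z(f_0)=\sum_jf_0(\lambda_j)\to0$ in probability. Hence, with probability tending to one, $[E-\kappa/2,E+\kappa/2]$ contains no eigenvalue and $Z(f)=0$. This completes the proof. \qed

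\appendix

\section{Proof of Theorem \ref{thm:law}}\label{app:law}

We may assume $z\in\C_+$. Abbreviate $R=R_k$, $G=G_{k-1}$, $a=a_k$, $u=u_k$, $\bx=\bx_k$ and $[\,\cdot\,]=[\,\cdot\,]_k$. The Sherman--Morrison formula reads $G_k=R-a(1+au)^{-1}R\bx\bx^\top R$. Combining it with \eqref{eq:RG}, used twice, we get
\begin{equation}\label{eq:step}
G_k-G_{k-1}=-aR\Bigl(\bx\bx^\top-\frac1nI\Bigr)R+\frac{a^2u}{1+au}R\bx\bx^\top R-\frac{a^2}{n^2}R^2G .
\end{equation}
The first term has conditional mean zero. Until the last paragraph, all estimates are on $\cE_k$, and hence on every $\cE_j$ with $j\le k$. By \eqref{eq:u}, $|au|\le1/2$ there with high probability. By \eqref{eq:apriori}, the diagonal entries of the last term of \eqref{eq:step} are $\rO(vd_k\theta_k^{-2})$.

\medskip
\noindent{\bf The diagonal entries.} Let $A=R\be_\mu\be_\mu^\top R$. By \eqref{eq:apriori}, both $|\avg A|$ and $\|A\|_{\HS}/n$ are at most $8v^2/\theta_k$. Thus $(R\bx\bx^\top R)_{\mu\mu}=\bx^\top A\bx\prec v^2/\theta_k$, and \eqref{eq:step} and \eqref{eq:u} give
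\[
(G_k-G_{k-1})_{\mu\mu}=-a[A]+\rO_\prec(vd_k\theta_k^{-3/2}),\qquad\bigl\|\mathbf 1_{\cE_k}a[A]\bigr\|_q\le C_q\frac{v\sqrt{d_k}}{\theta_k}.
\]
We sum over the steps, starting from $G_0=mI$. Lemma \ref{lem:mart}(1) and \eqref{eq:sums} yield
\begin{equation}\label{eq:diag}
\mathbf 1_{\cE_k}\bigl((G_k)_{\mu\mu}-m\bigr)\prec v\theta_k^{-1/2}.
\end{equation}

\medskip
\noindent{\bf The trace.} Ward's identity, \eqref{eq:apriori} and the definition of $\cE_k$ give
\begin{equation}\label{eq:R2}
|\avg{R^2}|\le\frac{\im\avg R}{y_k}\le\frac v{y_k}\bigl(1+5\theta_k^{-1/2}\bigr),\qquad\frac{\|R^2\|_{\HS}}n\le\frac{Cv}{y_k\sqrt{\theta_k}} .
\end{equation}
By \eqref{eq:u}, \eqref{eq:R2} and Lemma \ref{lem:qf},
\[
\frac u{1+au}=[R]+vD_{k-1}+\rO_\prec\Bigl(\frac v{\theta_k}\Bigr),\qquad\bx^\top R^2\bx=\avg{R^2}+\rO_\prec\Bigl(\frac v{y_k\sqrt{\theta_k}}\Bigr).
\]
We take the trace of \eqref{eq:step}, divide by $nv$, and insert these two estimates:
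\[
D_k-D_{k-1}=\frac{a^2}n\avg{R^2}D_{k-1}+N_k+\rO_\prec\Bigl(\frac{d_k}{\theta_k^2}\Bigr),\qquad N_k:=\mathbf 1_{\cE_k}\frac a{nv}\Bigl(a\avg{R^2}[R]-[R^2]\Bigr).
\]
The $N_k$ are martingale differences, and $\|N_k\|_q\le C_q\sqrt{d_k}\,\theta_k^{-3/2}$ by Lemma \ref{lem:qf}, \eqref{eq:u} and \eqref{eq:R2}. Hence $\sum_{j\le l}N_j\prec1/\theta_l$ for every $l$. By \eqref{eq:R2} and $|D_{k-1}|\le\theta_k^{-1/2}$, the linear term satisfies
\[
\Bigl|\frac{a^2}n\avg{R^2}D_{k-1}\Bigr|\le\frac{d_k}{\theta_k}|D_{k-1}|+\frac{5d_k}{\theta_k^2}.
\]
Fix $\delta>0$ and sum over the steps, using \eqref{eq:sums} and $D_0=0$. On $\cE_k$, with high probability, we have for all $0\le l\le k$
\[
|D_l|\le S_l+\frac{n^\delta}{\theta_l},\qquad S_l:=\sum_{j=1}^l\frac{d_j}{\theta_j}|D_{j-1}| .
\]
Because $\theta_l+d_l=\theta_{l-1}$, the Gr\"onwall step telescopes:
\[
\theta_lS_l=\theta_lS_{l-1}+d_l|D_{l-1}|\le\theta_{l-1}S_{l-1}+n^\delta\frac{d_l}{\theta_{l-1}} .
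\]
So $\theta_kS_k\le2n^\delta\log n$ by \eqref{eq:sums}. Since $\delta$ is arbitrary,
\begin{equation}\label{eq:trace}
\mathbf 1_{\cE_k}D_k\prec\theta_k^{-1}.
\end{equation}

\medskip
\noindent{\bf Removing the events.} The bounds \eqref{eq:diag} and \eqref{eq:trace} improve on the thresholds in $\cE_{k+1}$ by the factor $\theta_k^{-1/2}\le n^{-\epsilon/2}$. Therefore $\mathbb P(\cE_k\setminus\cE_{k+1})\le n^{-D}$ for every $D$ and large $n$, uniformly in $k$. Since $\cE_1$ always holds and $p\le n^C$, the event $\cE_{p+1}$ holds with high probability. The indicators in \eqref{eq:diag} and \eqref{eq:trace} can then be dropped, which proves the theorem. \qed

\section{Proof of Lemma \ref{lem:det}}\label{app:det}

Let $z\in\C_+$. Since $T(z,\bar z)<1$, there is a $k$ with $|a_km|^2<1/\phi$, that is, $|s_km|<\phi^{-1/2}|1+s_km|$. For $\phi\ge4$ this gives $|s_km|<2\phi^{-1/2}$, so $|m|\le2/\tau$. For the remaining claims we show that $m$ is a bi-Lipschitz image of the semicircle transform $m_{\mathrm{sc}}(\zeta)=(-\zeta+\sqrt{\zeta^2-4})/2$.

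Write $\rho=\phi^{-1/2}$ and $\mathbb D_j=\{|\zeta|\le j/\tau\}$, and note that $\tau^2\le\fm_2\le\tau^{-2}$. On $\mathbb D_4$,
\[
F(\zeta)=-\frac1\zeta+\fm_1\phi^{1/2}-\fm_2\zeta+\rO(\rho),
\]
with an error that is holomorphic and real on the real axis. Hence $\zeta^2F'(\zeta)=1-\fm_2\zeta^2+\rO(\rho)$ on $\mathbb D_3$, and $F$ has real critical points $x_\pm=\mp\fm_2^{-1/2}+\rO(\rho)$. The values $\gamma_\pm:=F(x_\pm)$ have the expansion stated in (2). On $\mathbb D_3$,
\[
\Pi(\zeta):=\zeta^2(F(\zeta)-\gamma_+)(F(\zeta)-\gamma_-)=(1-\fm_2\zeta^2)^2+\rO(\rho)
\]
is holomorphic, and $\Pi(0)=1$. On $\partial\mathbb D_3$ we have $|1-\fm_2\zeta^2|\ge8$. By Rouch\'e's theorem $\Pi$ has four zeros in $\mathbb D_3$, and these are the double zeros $x_\pm$. So $\Pi=P^2$ with $P$ holomorphic. We choose the sign so that $P=1-\fm_2\zeta^2+\rO(\rho)$ on $\partial\mathbb D_3$, and hence on $\mathbb D_3$ by the maximum principle. Then $P(0)=1$, and $P$ is real on the real axis.

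Put $\gamma_0=(\gamma_++\gamma_-)/2$ and $r=(\gamma_+-\gamma_-)/2\asymp1$, and define
\[
\Psi(\zeta)=\gamma_0-F(\zeta)-P(\zeta)/\zeta .
\]
The poles at $0$ cancel, and $\Psi(\zeta)=2\fm_2\zeta+\rO(\rho)$ on $\partial\mathbb D_3$, hence on $\mathbb D_3$. Thus $\Psi'=2\fm_2+\rO(\rho)$ on $\mathbb D_2$. As $\Psi$ is real on the real axis,
\begin{equation}\label{eq:bilip}
|\Psi(\zeta)-\Psi(\zeta')|\asymp|\zeta-\zeta'|\quad(\zeta,\zeta'\in\mathbb D_2),\qquad\im\Psi(\zeta)\asymp\im\zeta\quad(\zeta\in\mathbb D_2\cap\C_+).
\end{equation}
The number $W=\Psi(m(z))\in\C_+$ satisfies $(W+z-\gamma_0)^2=\Pi(m)/m^2=(z-\gamma_0)^2-r^2$. The only root of this quadratic in $\C_+$ gives
\[
\Psi(m(z))=r\,m_{\mathrm{sc}}\Bigl(\frac{2(z-\gamma_0)}r\Bigr).
\]
By its explicit formula, $m_{\mathrm{sc}}$ is $1/2$-H\"older on $\C_+$, and on bounded sets it satisfies the estimates in (3) with edges $\pm2$. By \eqref{eq:bilip}, these properties pass to $m$, with edges $\gamma_\pm$. Finally, $\im m$ is bounded and its boundary values are positive exactly on $(\gamma_-,\gamma_+)$. Stieltjes inversion gives $\supp\varrho=[\gamma_-,\gamma_+]$. \qed

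\end{document}
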